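\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introtheo}{Theorem}
\renewcommand{\theintrotheo}{\Alph{introtheo}}
\theoremstyle{definition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\ssq}{\subseteq}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\PER}{PER}
\DeclareMathOperator{\Homeo}{Homeo}

\title{Periodic orbits and the classification of transitive graph maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Borel complexity of topological conjugacy for transitive maps of the interval and of the circle: in both cases, it is exactly that of the Vitali relation $E_0$.
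This solves a problem left open by Vejnar.
More generally, on any finite graph, conjugacy of transitive maps is either smooth or bireducible with $E_0$, and we list the graphs for which the second alternative holds.
Finally, topologically exact graph maps are classified by a single real number.
All invariants are read off from the left-right behaviour of periodic points.
\end{abstract}

\maketitle

\section{Introduction}

Classification up to conjugacy is one of the oldest aims of dynamics, and dimension one provides its best-known successes.
The rotation number classifies transitive circle homeomorphisms, and kneading sequences \cite{MT} classify transitive piecewise monotone interval maps.
Both invariants can be coded by one real number, and both record only how the points of certain orbits are ordered.

Borel reducibility measures how far such results can be taken.
An equivalence relation $E$ on a standard Borel space is \emph{Borel reducible} to another one, $F$, if there is a Borel map $\varphi$ with $xEy\Leftrightarrow\varphi(x)F\varphi(y)$.
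If this holds in both directions, $E$ and $F$ are \emph{bireducible}.
We call $E$ \emph{smooth} if it reduces to equality of real numbers.
The least non-smooth Borel equivalence relation is $E_0$, eventual equality of binary sequences \cite{HKL}; it is bireducible with the Vitali relation.

For general interval maps, conjugacy lies far above $E_0$.
Hjorth \cite{Hj} showed that already for homeomorphisms it is as complicated as isomorphism of countable graphs, and Bruin and Vejnar \cite{BV} showed that it has this same complexity for all continuous maps.
The homeomorphisms in question have almost no recurrence, which suggests the following question.
\begin{center}
How hard is it to classify chaotic maps in dimension one?
\end{center}
Vejnar \cite{Ve} determined the complexity of conjugacy for Devaney chaotic systems on the Cantor set and on the Hilbert cube.
On the interval and on the circle, he proved that it lies between $E_0$ and equality of countable sets of reals, and he left its exact value open.
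To our knowledge, these bounds have not been improved since.
The range between them contains all countable Borel equivalence relations above $E_0$, including the universal one, which is realised by conjugacy of subshifts \cite{Cl}.
We show that the lower bound is the truth.

\begin{thm*}
Conjugacy of transitive maps of the interval is Borel bireducible with $E_0$.
The same holds on the circle, and in both cases also for Devaney chaotic maps.
\end{thm*}

Our main results hold on every \emph{graph} $X$, by which we mean a compact connected one-dimensional simplicial complex.
We write $\T(X)$ for the set of topologically transitive continuous maps $X\to X$.
It is a $G_\delta$ set in the uniform topology and hence a Polish space.

\begin{introtheo}\label{thm:A}
For every graph $X$, conjugacy on $\T(X)$ is Borel reducible to $E_0$.
\end{introtheo}

All of the complexity comes from one family of maps, which we call \emph{of line type} and define in Section~\ref{sec:sides}.
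For such a map, a finite set cuts $X$ into lines which are permuted cyclically and whose ends are never reached.
Recall that $f$ is \emph{exact} if every non-empty open set is mapped onto $X$ by some iterate.

\begin{introtheo}\label{thm:B}
For every graph $X$, conjugacy is smooth on the set of maps in $\T(X)$ that are not of line type.
In particular, it is smooth on the set of exact maps.
\end{introtheo}

Only few graphs carry maps of line type.
Start from a cycle of length $p\geq1$, or from a complete bipartite graph $K_{p,q}$ with $p,q\geq1$ coprime, and replace each edge by $m\geq 1$ parallel edges.
We call $X$ \emph{cyclic} if it is homeomorphic to a graph obtained in this way.

\begin{introtheo}\label{thm:C}
If $X$ is cyclic, conjugacy on $\T(X)$ is Borel bireducible with $E_0$.
Otherwise, it is smooth.
\end{introtheo}

The interval, the circle, stars, bouquets of circles and the theta graph are cyclic.
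Trees with at least two branch points, the circle with a tail and the complete graph $K_4$ are not.
Note also that transitivity cannot be weakened to denseness of periodic points; see Example~\ref{ex:dense}.

Our use of periodic points is inspired by recent work of Fuhrmann, Gr\"oger and Passeggi \cite{FGP}.
They prove that a mixing interval map $f$ is determined by its \emph{period spectrum} $\PER(f)$, the collection of its periodic orbits regarded as unordered sets.
Their idea is to reconstruct $f$ from the \emph{left-right behaviour} of its periodic points, and to control this behaviour by a count of orbit points which does not depend on the order in which they are visited.
Both steps have loose analogues below.
The difficulty here is that a conjugacy moves the periodic points, so they have to be listed without reference to coordinates.
We show that one arc suffices to anchor such a list, and that the gaps between periodic points supply a distinguished discrete family of arcs.
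A count along orbits then arranges this family like an interval of integers.
What remains of the classification problem is an action of the infinite dihedral group.

A comparable mechanism is known for actions of finitely generated groups on the line, where a change of base point becomes a flow on the Deroin space; see \cite{BMRT}.
The inaccessible sides used below were studied for mixing graph maps by Hara\'nczyk, Kwietniak and Oprocha \cite{HKO}.

\subsection{Outline}
Section~\ref{sec:sides} collects what we need about the structure of transitive graph maps.
In Section~\ref{sec:leftright}, we classify maps with a marked arc, and in Section~\ref{sec:markers}, we select the arcs to be marked.
Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in Section~\ref{sec:applications}.
The examples in Section~\ref{sec:examples} complete the proof of Theorem~\ref{thm:C}.
All questions of measurability are gathered in one lemma, whose proof occupies Section~\ref{sec:borel}.

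\section{Inaccessible sides and maps of line type}\label{sec:sides}

Fix a graph $X$ with a path metric, and let $V$ be the finite set of points of valence other than two.
Unless we call it open, an \emph{arc} is compact and non-degenerate.
There is a number $b$, depending only on $X$, such that every compact connected subset of $X$ has at most $b$ boundary points.

A transitive map $f$ is surjective, and each set $\Fix(f^n)$ is nowhere dense.
The only deeper fact from dynamics that we need for the main theorems is the following.

\begin{thm}[Blokh \cite{Bl}; see also \cite{ARR,DSS}]\label{thm:blokh}
Let $f\in\T(X)$.
If $f$ has no periodic point, then $X$ is a circle and $f$ is conjugate to an irrational rotation.
Otherwise, the periodic points are dense, and $X$ is a union of non-degenerate compact connected sets $X_0,\dots,X_{r-1}$ such that $f(X_i)=X_{i+1 \bmod r}$ and $f^r$ is topologically mixing on each $X_i$.
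\end{thm}

The maps in the second case are exactly the Devaney chaotic ones, and we simply call them \emph{chaotic}.
Up to the end of Section~\ref{sec:markers}, $f$ is chaotic.
An object built from $f$ is \emph{canonical} if every conjugacy from $f$ to a map $g$ carries it to the corresponding object built from $g$.

For $S\ssq X$, we write
\[
S^{[N]}=S\cup f(S)\cup\dots\cup f^N(S).
\]
We call $S$ \emph{covered} if for every arc $U$ there is $N$ with $S\ssq U^{[N]}$.
Finite unions and $f$-images of covered sets are covered.
Let $J=J(f)$ be the set of points without a covered neighbourhood.

The next two lemmas are close to results in \cite{HKO}.
We include proofs because we do not assume mixing.

\begin{lem}\label{lem:J}
The set $J$ is finite, and every compact subset of $X\setminus J$ is covered.
\end{lem}
\begin{proof}
The second assertion follows from compactness.
For an arc $U$, let $J_U$ be the set of points which are not interior to any $U^{[N]}$.
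We first show that $\#J_U\leq rb$, with $r$ as in Theorem~\ref{thm:blokh}.
Shrinking $U$ can only enlarge $J_U$, so we may assume that $U$ lies in some $X_i$.

Suppose $J_U$ contains $rb+1$ points, and choose pairwise disjoint connected open neighbourhoods of them.
By mixing, the set $f^n(U)\cup\dots\cup f^{n+r-1}(U)$ meets each of these neighbourhoods when $n$ is large.
It contains none of them, so it has a boundary point in each.
This is impossible for a union of $r$ compact connected sets.

Given arcs $U_1,\dots,U_l$, pick a point outside $\bigcup_iJ_{U_i}$.
Near it there is an arc $U$ contained in $\bigcap_iU_i^{[N]}$ for some $N$, and then $J_{U_i}\ssq J_U$ for all $i$.
Hence the union $J'$ of all the sets $J_U$ has at most $rb$ points.
Every compact set disjoint from $J'$ is covered, so $J\ssq J'$.
\end{proof}

A \emph{side} at $x$ is a germ of open arcs issuing from $x$.
A sequence \emph{tends to} a side if it eventually lies in each representative of that side.
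A side is \emph{inaccessible} if none of its representatives is covered, and $\Sigma$ denotes the set of inaccessible sides.
Since the sets $U^{[N]}$ are closed, $J$ is exactly the set of points at which some side is inaccessible.
In particular, $\Sigma$ is finite.

\begin{lem}\label{lem:sides}
There is a permutation $\sigma\mapsto\sigma'$ of $\Sigma$ such that $f(x)$ tends to $\sigma'$ whenever $x$ tends to $\sigma$.
\end{lem}
\begin{proof}
Fix a covered arc $W$.
A set is covered if and only if it lies in some $W^{[i]}$.
Let $\sigma'\in\Sigma$ be a side at $v$, and choose $y_i\notin W^{[i]}$ tending to $\sigma'$.
Choose $z_i$ with $f(z_i)=y_i$, so that $z_i\notin W^{[i-1]}$.
Along a subsequence, $z_i$ converges to some $z\in f^{-1}(v)$.
As $z_i\neq z$, a further subsequence tends to a side $\sigma$ at $z$, and $\sigma$ is inaccessible.

Let $S$ be an arbitrarily small open star centred at $v$, and let $R'$ be the component of $S\setminus\{v\}$ which represents $\sigma'$.
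Take a representative $R$ of $\sigma$ with $R\cap J=\emptyset$ and $f(R)\ssq S$.
Suppose $f(w)\notin R'$ for some $w\in R$, and pick $z_i\in R$ with $y_i\in R'$.
The arc in $R$ from $w$ to $z_i$ is covered by Lemma~\ref{lem:J}.
Its image is a connected subset of $S$ containing $y_i$ and a point outside $R'$, so it contains the part of $R'$ between $v$ and $y_i$.
This contradicts $\sigma'\in\Sigma$.
Hence $f(R)\ssq R'$.

Thus $f(x)$ tends to $\sigma'$ as $x$ tends to $\sigma$.
In particular, $\sigma$ determines $\sigma'$.
The assignment $\sigma'\mapsto\sigma$ is therefore injective, and hence a permutation of the finite set $\Sigma$.
\end{proof}

Set $I=I(f)=V\cup J$.
This is a canonical finite set.
If $I\neq\emptyset$, the components of $X\setminus I$ are open arcs, which we call \emph{edges}.
Each edge has two \emph{ends}, and these are sides at points of $I$.

\begin{fact}\label{fact:edges}
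Suppose $I\neq\emptyset$ and $f^{-1}(I)\ssq I$.
Then $f$ maps edges into edges, and by transitivity it permutes the $k$ edges cyclically.
By surjectivity, $f$ permutes $I$ and maps each edge $e$ onto the next edge $e'$.
It follows that $f(x)$ tends to an end of $e'$ as $x$ tends to an end of $e$.
Since $f(e)=e'$, the two ends of $e$ go to different ends of $e'$.
Hence $f^k$ either preserves the ends of every edge or swaps the ends of every edge.
\end{fact}

We say that $f$ is \emph{of line type} if the assumptions of Fact~\ref{fact:edges} hold and $f^k$ preserves the ends.
In this case, there are exactly two \emph{coherent orientations} of the edges, that is, orientations for which $f$ sends terminal ends to terminal ends.
Observe that $J=I\neq\emptyset$ for a map of line type, since the images of an arc in $X\setminus I$ never meet $I$.
In particular, exact maps are not of line type.

\begin{lem}\label{lem:cyclic}
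The graph $X$ is cyclic if and only if it is homeomorphic to a directed multigraph with an automorphism that permutes the edges cyclically.
In particular, if $X$ carries a map of line type, then $X$ is cyclic.
\end{lem}
\begin{proof}
Given such an automorphism, label the edges $e_j$, $j\in\Z/k\Z$, so that it sends $e_j$ to $e_{j+1}$.
The initial vertices $u_j$ form one orbit, of length $p$, and the terminal vertices $w_j$ form one orbit, of length $q$.

If these orbits differ, $e_j$ joins $u_{j\bmod p}$ to $w_{j\bmod q}$.
Connectedness forces $\gcd(p,q)=1$, and then each pair $(u_i,w_{i'})$ is joined by $k/(pq)$ edges.
If the orbits coincide, then $w_j=u_{j+a}$ for some $a$, and connectedness forces $\gcd(a,p)=1$.
We obtain a cycle of length $p$ with each edge repeated $k/p$ times.
Conversely, these formulae define the required automorphism on each graph in the list.

Finally, by Fact~\ref{fact:edges}, a map of line type induces such an automorphism of the multigraph with vertex set $I$ and coherently oriented edges.
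\end{proof}

\section{Recovering a marked map from the left-right behaviour of its periodic points}\label{sec:leftright}

As in \cite{FGP}, we describe $f$ by the relative positions of the points on its periodic orbits.
To turn this description into an invariant, we need a canonical list of periodic points.
Since $\Fix(f^n)$ may be uncountable, we work with its gaps.

An \emph{$n$-gap} is an arc $G\ssq X\setminus I$ which meets $\Fix(f^n)$ exactly in its two endpoints.
Distinct $n$-gaps have disjoint interiors.
Every arc in $X\setminus I$ contains an $n$-gap for some $n$, because periodic points are dense and each $\Fix(f^n)$ is nowhere dense.

\begin{fact}\label{fact:finite}
Given $n$, $l$ and $\delta>0$, there are only finitely many $n$-gaps $G$ such that $G^{[l]}$ contains a connected set of diameter at least $\delta$.
Indeed, $X$ has finite length, so by uniform continuity all but finitely many $n$-gaps satisfy $\operatorname{diam}f^j(G)<\delta/(l+1)$ for $0\leq j\leq l$.
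\end{fact}

A \emph{marked map} is a pair $(f,A)$ where $f$ is chaotic and $A\ssq X\setminus I(f)$ is an oriented arc.
Two marked maps $(f,A)$ and $(g,B)$ are \emph{conjugate} if some conjugacy from $f$ to $g$ maps $A$ onto $B$ and respects their orientations.

\begin{prop}\label{prop:marked}
To each marked map one can assign a sequence $\tau(f,A)\in\{0,1\}^\N$ in such a way that $\tau(f,A)=\tau(g,B)$ if and only if $(f,A)$ and $(g,B)$ are conjugate.
\end{prop}
\begin{proof}
Let $W$ consist of $V$ and the two endpoints of $A$.
The components of $X\setminus W$ are open arcs, and the interior of $A$ is one of them.
A \emph{frame} consists of an enumeration $w_1,\dots,w_s$ of $W$, an enumeration $c_1,\dots,c_t$ of these components, and an orientation of each $c_i$.
We require $c_1$ to be the interior of $A$ with its given orientation.
There are finitely many frames.
Each of them orders $X$ linearly by $w_1<\dots<w_s<c_1<\dots<c_t$, with each $c_i$ ordered by its orientation.

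For $l\in\N$, let $D_l$ be the set of endpoints of those $n$-gaps $G$ for which $n\leq l$ and $A\ssq G^{[l]}$.
By Fact~\ref{fact:finite}, $D_l$ is finite.
As $A$ is covered, the endpoints of any given gap lie in $D_l$ for all large $l$.
Hence $\bigcup_lD_l$ is dense.
Given a frame, list the points of $D_1$ in increasing order, then those of $D_2$, and so on.
This yields a dense sequence $x_1,x_2,\dots$ of periodic points.

The \emph{code} of the frame records the following countably many data as a binary sequence, in some fixed way:
\begin{itemize}
\item $s$, $t$, and the indices of the initial and terminal points of each $c_i$;
\item for all $i\geq0$ and $j\geq1$, which of the cells $\{w_1\},\dots,\{w_s\},c_1,\dots,c_t$ contains $f^i(x_j)$;
\item for all $i,i'\geq 0$ and $j,j'\geq1$, whether $f^i(x_j)$ lies to the left of, to the right of, or at $f^{i'}(x_{j'})$.
\end{itemize}
Let $\tau(f,A)$ be the lexicographically least of the codes.
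A conjugacy of marked maps matches up their frames and their sets $D_l$, so it preserves $\tau$.

Conversely, suppose $\tau(f,A)=\tau(g,B)$.
Choose frames with the same code, and denote the objects belonging to $(g,B)$ by primes.
Then $f^i(x_j)\mapsto g^i(x_j')$ is a well-defined bijection between two dense sets, and it intertwines $f$ and $g$.
It restricts to an order isomorphism between dense subsets of $c_i$ and $c_i'$, which extends to an increasing homeomorphism $c_i\to c_i'$.
The incidences agree, so these homeomorphisms and the assignment $w_i\mapsto w_i'$ fit together to a homeomorphism $h$ of $X$ extending the bijection.
By continuity, $h\circ f=g\circ h$.
Finally, $h$ maps $c_1$ increasingly onto $c_1'$.
\end{proof}

\section{Periodic orbits determine a discrete family of markers}\label{sec:markers}

By Proposition~\ref{prop:marked}, the only obstacle to a classification by real numbers is the choice of the arc $A$.
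Gaps are canonical candidates, but they may accumulate everywhere.
We would like to keep only the largest ones, and a conjugacy does not respect lengths.
We therefore measure a gap by the time it takes to spread over a set which is large for dynamical reasons.
We call these sets \emph{barriers} and define them in three cases.

\smallskip\noindent
(a) \emph{Suppose $J=\emptyset$.}
Then $X$ is covered, and we let $X$ be the only barrier.

\smallskip\noindent
(b) \emph{Suppose $f$ is of line type, with $k$ edges.}
Identify an edge with $\R$, and let $F$ be the restriction of $f^k$ to it.
Then $F$ is transitive and $F(x)\to\pm\infty$ as $x\to\pm\infty$.
An interval $[s,t]$ in this edge is a barrier if
\begin{equation}\label{eq:barrier}
F\big((-\infty,s]\big)\ssq(-\infty,t]
\qquad\text{and}\qquad
F\big([t,\infty)\big)\ssq[s,\infty).
\end{equation}
This condition does not depend on the identification with $\R$.
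Given $s$, it holds for all large $t$.
Further, \eqref{eq:barrier} passes to limits, and by transitivity it fails for $s=t$.
Hence no sequence of barriers shrinks to a point of $X\setminus I$.

\smallskip\noindent
(c) \emph{Suppose $J\neq\emptyset$ and $f$ is not of line type.}
If $f^{-1}(I)\not\ssq I$, set $Z=I\cup f^{-1}(I)$.
Otherwise, Fact~\ref{fact:edges} applies and $f^k$ swaps the ends of each edge; we then set $Z=I\cup\Fix(f^k)$.
In both cases, $Z$ is closed and contains a point outside $I$.
Moreover, no sequence in $Z$ tends to a side in $\Sigma$.
In the first case this follows from Lemma~\ref{lem:sides}, and in the second from the swapping of ends.

By Lemma~\ref{lem:sides}, the closed sets $Z_n=\bigcup_{j=0}^nf^{-j}(Z)$ likewise contain no sequence tending to a side in $\Sigma$.
Their union is dense, since the points of $Z\setminus I$ are covered.
Each $\sigma\in\Sigma$ is an end of an edge $e_\sigma$.
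Whenever $Z_n$ meets $e_\sigma$, let $s_n(\sigma)$ be the point of $Z_n\cap e_\sigma$ closest to this end.
By denseness, $s_n(\sigma)$ tends to $\sigma$, so it takes at least two values.
The barrier associated with $\sigma$ is the arc in $e_\sigma$ which joins the first two distinct values.

\smallskip
In each case, the barriers form a canonical non-empty family of non-degenerate, compact, connected and covered sets.
In cases (a) and (c), this family is finite.

Let $n_0$ be the least $n$ for which an $n$-gap exists.
The \emph{size} of an $n_0$-gap $G$ is the least $l$ such that $G^{[l]}$ contains a barrier.
It is finite because barriers are covered.
A \emph{marker} is an $n_0$-gap of least size.

\begin{lem}\label{lem:markers}
The markers form a canonical non-empty family of arcs in $X\setminus I$.
If $f$ is not of line type, this family is finite.
If $f$ is of line type, each compact subset of $X\setminus I$ meets only finitely many markers.
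\end{lem}
\begin{proof}
The first assertion is clear, and the second follows from Fact~\ref{fact:finite}.
Let $f$ be of line type, and let $l$ be the size of the markers.
Suppose infinitely many markers $G_i$ meet a compact subset of $X\setminus I$.
Their lengths tend to zero, so a subsequence shrinks to a point $x\in X\setminus I$.
Along this subsequence, $G_i^{[l]}$ converges in the Hausdorff metric to the finite set $\{x,\dots,f^l(x)\}\ssq X\setminus I$.
Each $G_i^{[l]}$ contains a barrier, and barriers are connected.
Hence some sequence of barriers shrinks to a point of $X\setminus I$, which is impossible.
\end{proof}

Now let $f$ be of line type, with $k$ edges, and fix a coherent orientation.
The markers in each edge are ordered, but no edge is preferred, and $f$ need not preserve the order.
To compare markers in different edges, we count along one full turn of the cycle of edges.

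Let $D$ be the set of endpoints of markers.
By Lemma~\ref{lem:markers}, there is a function $\nu\colon X\setminus I\to\Z$ with
\[
\nu(t)-\nu(s)=\#\big(D\cap[s,t)\big)+\#\big(D\cap(s,t]\big)
\]
whenever $s<t$ lie in the same edge.
On each edge, $\nu$ is non-decreasing and unique up to an additive constant.
The \emph{height} of a marker $A$ with endpoints $s$ and $t$ is
\[
H(A)=\sum_{j=0}^{k-1}\Big(\nu\big(f^j(s)\big)+\nu\big(f^j(t)\big)\Big).
\]
A \emph{level} is a non-empty set consisting of all markers of a given height.

\begin{lem}\label{lem:levels}
Let $f$ be of line type.
The partition of the markers into levels is canonical, and each level is finite.
Each coherent orientation canonically orders the levels like an interval of $\Z$, and the two orientations give opposite orders.
\end{lem}
\begin{proof}
Whichever edge contains $A$, the sum defining $H(A)$ has exactly two terms from every edge.
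Changing the constants in $\nu$ therefore changes all heights by the same amount.
Reversing the orientation replaces $\nu$ by $-\nu$, up to such constants.
Since heights are integers, it only remains to show that levels are finite.

Consider infinitely many distinct markers $A_i$.
By Lemma~\ref{lem:markers}, we may pass to a subsequence which tends to an end of one edge $e$, say the terminal end.
Then $D$ accumulates at this end, so $\nu$ tends to $+\infty$ there.
For each $j<k$, the images under $f^j$ of the endpoints of $A_i$ tend to the terminal end of $f^j(e)$, near which $\nu$ is bounded below.
Hence $H(A_i)\to+\infty$.
For the initial end, we similarly get $H(A_i)\to-\infty$.
\end{proof}

We still have to know that our constructions are measurable.
Arcs are regarded as elements of the space $\mathcal K(X)$ of compact subsets of $X$, and an orientation of an arc is given by its initial point.

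\begin{lem}\label{lem:borel}
The chaotic maps and the maps of line type form Borel subsets of $\T(X)$.
The marked maps form a Borel set, and $\tau$ is a Borel function on it.
The set of pairs $(f,A)$ with $A$ an oriented marker of $f$ is Borel.
For maps of line type, $H(A')-H(A)$ is a Borel function of $(f,A,A')$, where heights refer to the coherent orientation determined by $A$.
\end{lem}
\begin{proof}
See Section~\ref{sec:borel}.
\end{proof}

\section{Applications}\label{sec:applications}

We repeatedly use the Lusin--Novikov theorem \cite[Theorem~18.10]{Ke}: a Borel set with countable sections has a Borel projection and is a countable union of graphs of Borel functions.
Thus we may quantify over such sections, count them, and choose points from them in a Borel way.

\subsection{Classification by real numbers}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Transitive maps without periodic points are classified by their rotation number up to sign; see Theorem~\ref{thm:blokh}.
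Let $f$ be chaotic and not of line type.
By Lemma~\ref{lem:markers}, we can define
\[
\tau(f)=\min\{\tau(f,A)\colon A\text{ is an oriented marker of }f\},
\]
with respect to the lexicographic order.
This is a Borel function by Lemma~\ref{lem:borel}.
It is invariant under conjugacy because markers are canonical.
If $\tau(f)=\tau(g)$, then $f$ and $g$ are conjugate by Proposition~\ref{prop:marked}.
\end{proof}

\subsection{Classification of maps of line type}

We need two results from descriptive set theory.
The first is due to Burgess \cite{Bu}.

\begin{thm}\label{thm:burgess}
Suppose a Polish group acts in a Borel way on a standard Borel space, and its orbit equivalence relation is smooth.
Then there is a Borel map which is constant on orbits and sends each orbit to one of its points.
\end{thm}

The second combines \cite[Theorem~1.16]{JKL} with \cite[Theorem~7.1]{DJK}.

\begin{thm}\label{thm:hyperfinite}
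The orbit equivalence relation of a Borel action of a finitely generated group of polynomial growth is hyperfinite, and hence Borel reducible to $E_0$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Smooth relations reduce to $E_0$, and so does the disjoint union of two relations which reduce to $E_0$.
In view of Theorem~\ref{thm:B}, it suffices to treat maps of line type.

An \emph{oriented level} of such a map is a level together with one of the two coherent orientations.
We regard it as a finite set of oriented markers.
Let $\mathcal L$ be the set of pairs $(f,\Lambda)$ where $f$ is of line type and $\Lambda$ is an oriented level of $f$.
By Lemma~\ref{lem:borel}, $\mathcal L$ is a standard Borel space.
The Polish group $\Homeo(X)$ acts on it in a Borel way by $h\cdot(f,\Lambda)=(h\circ f\circ h^{-1},h\Lambda)$.

Each oriented marker belongs to exactly one oriented level.
By Proposition~\ref{prop:marked} and Lemma~\ref{lem:levels}, the Borel function
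\[
(f,\Lambda)\mapsto\min_{A\in\Lambda}\tau(f,A)
\]
is therefore a complete invariant for this action.
By Theorem~\ref{thm:burgess}, the quotient $\mathcal S=\mathcal L/\Homeo(X)$ can be identified with a Borel subset of $\mathcal L$ in such a way that the quotient map $\pi\colon\mathcal L\to\mathcal S$ is Borel.

We define two Borel involutions of $\mathcal L$, neither of which changes $f$.
The first, $\iota_1$, reverses the orientation of $\Lambda$.
The second, $\iota_2$, passes to the next level in the direction of the orientation and then reverses the orientation.
If there is no next level, $\iota_2$ fixes $(f,\Lambda)$.
By Lemma~\ref{lem:levels}, $\iota_1$ and $\iota_2$ commute with $\Homeo(X)$, and the group they generate acts transitively on the oriented levels of each $f$.
They thus induce a Borel action of the infinite dihedral group on $\mathcal S$.

Choose an oriented level $\Lambda(f)$ of each $f$ in a Borel way, and set $\varphi(f)=\pi(f,\Lambda(f))$.
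A conjugacy from $f$ to $g$ sends $\Lambda(f)$ to some oriented level of $g$, so $\varphi(f)$ and $\varphi(g)$ then lie in the same dihedral orbit.
Conversely, suppose they lie in the same dihedral orbit.
Then $\varphi(g)=\pi(f,\Lambda)$ for some oriented level $\Lambda$ of $f$, so $f$ and $g$ are conjugate.
Hence $\varphi$ is a Borel reduction, and Theorem~\ref{thm:hyperfinite} finishes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

We first show that the dihedral action cannot be removed on any cyclic graph.
For the interval and the circle, the resulting lower bound is due to Vejnar \cite{Ve}.

\begin{exmp}\label{ex:line}
Given $\alpha\in\{0,1\}^\Z$, define $F_\alpha\colon\R\to\R$ as follows.
On $[n,n+1]$, it is the piecewise linear map with equally spaced break points and successive values
\[
\begin{cases}
n,\ n+2,\ n-1,\ n+1&\text{if }\alpha_n=0,\\
n,\ n+2,\ n-1,\ n+2,\ n-1,\ n+1&\text{if }\alpha_n=1.
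\end{cases}
\]
All slopes have modulus at least $6$, so $F_\alpha$ at least triples the length of any interval with at most one turning point.
The image of an interval with two turning points contains some $[n-1,n+2]$.
Moreover, $F_\alpha([n,n+1])=[n-1,n+2]$ for all $n$.
Hence every compact set lies in all sufficiently high iterates of any given non-degenerate interval.

If $\beta$ is a shift of $\alpha$, then a translation conjugates $F_\alpha$ to $F_\beta$.
Conversely, observe that the local maximum values of $F_\alpha$ are exactly the integers, and that $n+2$ is taken at exactly $1+\alpha_n$ local maxima.
Likewise, the local minimum values are the integers, and $n-1$ is taken at exactly $1+\alpha_n$ local minima.
A conjugacy from $F_\alpha$ to $F_\beta$ thus maps $\Z$ onto $\Z$ monotonically.
If it is increasing, $\beta$ is a shift of $\alpha$.
If it is decreasing, $\beta$ is a shift of the reversed sequence $(\alpha_{-n})_{n\in\Z}$.

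Now let $X$ be cyclic.
By Lemma~\ref{lem:cyclic}, $X$ has a multigraph structure with vertex set $I_0$ and edges $e_0,\dots,e_{k-1}$, and a homeomorphism $\theta$ with $\theta(e_j)=e_{j+1\bmod k}$ and $\theta^k=\operatorname{Id}$.
Identify $e_0$ with $\R$ and set
\[
f_\alpha=
\begin{cases}
\theta\circ F_\alpha&\text{on }e_0,\\
\theta&\text{on }X\setminus e_0.
\end{cases}
\]
Since $|F_\alpha(x)-x|\leq2$, the map $f_\alpha$ is continuous and depends continuously on $\alpha$.
As $f_\alpha^k=F_\alpha$ on $e_0$, it is chaotic and of line type, with $I(f_\alpha)=I_0$.

Suppose a translation $h_0$ conjugates $F_\alpha$ to $F_\beta$.
Then the homeomorphism which fixes $I_0$ pointwise and equals $\theta^j\circ h_0\circ\theta^{-j}$ on $e_j$ conjugates $f_\alpha$ to $f_\beta$.
Conversely, a conjugacy from $f_\alpha$ to $f_\beta$ preserves $I_0$.
It also preserves $e_0$, the only edge on which these maps are not injective.
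It therefore restricts to a conjugacy from $F_\alpha$ to $F_\beta$.
\end{exmp}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $X$ is not cyclic, the assertion follows from Lemma~\ref{lem:cyclic} and Theorem~\ref{thm:B}.

Let $X$ be cyclic, and suppose $c$ is a real-valued Borel complete invariant for conjugacy of chaotic maps of $X$.
By Example~\ref{ex:line}, the function $\alpha\mapsto c(f_\alpha)$ is shift-invariant and has countable fibres.
This contradicts the ergodicity of the uniform Bernoulli measure.
So conjugacy of chaotic maps is not smooth.
It is a Borel relation by Theorem~\ref{thm:A}, and $E_0$ reduces to every non-smooth Borel equivalence relation \cite[Theorem~1.1]{HKL}.
Together with Theorem~\ref{thm:A}, this proves bireducibility with $E_0$, both for chaotic and for transitive maps.
\end{proof}

This also proves the first theorem of the introduction, and it gives the complexity of period spectra.

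\begin{cor}
Call two mixing maps $f,g$ of $[0,1]$ equivalent if some homeomorphism of $[0,1]$ carries $\PER(f)$ to $\PER(g)$.
This relation is Borel bireducible with $E_0$.
\end{cor}
\begin{proof}
By \cite[Theorem~A]{FGP}, mixing interval maps with the same period spectrum are equal.
So $h$ carries $\PER(f)$ to $\PER(g)$ if and only if $h\circ f\circ h^{-1}=g$.
For $X=[0,1]$ and $k=1$, the maps $f_\alpha$ are mixing.
The preceding proof thus applies to the Borel set of mixing maps.
\end{proof}

Our second example shows that dense periodic points alone do not lower the complexity found in \cite{BV}.
It adapts Hjorth's coding of linear orders \cite{Hj}.

\begin{exmp}\label{ex:dense}
Let $\psi=f_\alpha$ on $[0,1]$, with $k=1$ and $\alpha$ not a shift of its reversal.
Given a linear order $\prec$ on $\{1,2,\dots\}$, set $a_i=\sum_{j\prec i}2^{-j}$ and $K_i=[a_i,a_i+2^{-i}]$.
These intervals have disjoint interiors, are ordered according to $\prec$, and have dense union in $[0,1]$.
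Let $f_\prec$ be an increasing affine copy of $\psi$ on each $K_i$, and the identity elsewhere.
Then $f_\prec$ is continuous, has dense periodic points, and depends on $\prec$ in a Borel way.

An isomorphism of two orders induces affine maps between the corresponding intervals, and these extend by denseness to a conjugacy.
Conversely, the $K_i$ are the only non-degenerate compact invariant intervals on which $f_\prec$ is transitive, so a conjugacy matches them up.
By the choice of $\alpha$, it is increasing, and hence induces an isomorphism of the orders.
Isomorphism of countable linear orders is bireducible with isomorphism of countable graphs \cite{FS}.
By \cite{BV}, the same is therefore true for conjugacy of interval maps with dense periodic points.
\end{exmp}

\section{Proof of Lemma~\ref{lem:borel}}\label{sec:borel}

Besides the Lusin--Novikov theorem, we use that a Borel set with compact sections has a Borel projection, and that its sections depend on the base point in a Borel way \cite[Theorems~28.7 and~28.8]{Ke}.
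Fix a countable family $\mathcal Q$ of arcs such that each open arc in $X\setminus V$ is an increasing union of members of $\mathcal Q$.
Fix also a countable neighbourhood base consisting of compact sets.

\begin{proof}[Proof of Lemma~\ref{lem:borel}]
\mbox{}
\begin{enumerate}
\item
Having a fixed point of $f^n$ is a closed condition on $f$, so the chaotic maps form a Borel set.

\item
For each $N$, the map $(f,S)\mapsto S^{[N]}$ is continuous, and inclusion is a closed relation on $\mathcal K(X)$.
In the definition of covered sets, it suffices to consider $U\in\mathcal Q$.
Hence ``$S$ is covered'' is a Borel condition on $(f,S)$ for compact $S$.
A point lies in $J(f)$ if and only if none of its basic neighbourhoods is covered.
So $\{(f,x)\colon x\in I(f)\}$ is a Borel set with finite sections.
Consequently, the marked maps form a Borel set, and the points of $I(f)$, the edges and their ends can be listed by Borel functions of $f$.
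An end is inaccessible if and only if none of its closed initial segments of rational length is covered, which is again a Borel condition.

\item
We have $f^{-1}(I)\ssq I$ if and only if $f(Q)\cap I=\emptyset$ for every $Q\in\mathcal Q$ disjoint from $I$.
In that case, the action of $f$ on the ends is read off from the image of one sequence tending to each end.
Hence the cases (a), (b) and (c) of Section~\ref{sec:markers} define Borel sets of maps.

\item
An arc $G\ssq X\setminus I$ is an $n$-gap if and only if $f^n$ fixes its endpoints and has no fixed point in any $Q\in\mathcal Q$ contained in its interior.
The pairs $(f,G)$ with this property thus form a Borel set with countable sections.
In particular, $n_0$ is a Borel function of $f$.

\item
In case (c), the set $\{(f,x)\colon x\in Z_n\}$ is Borel with compact sections.
So the points $s_n(\sigma)$, and with them the finitely many barriers, are Borel functions of $f$.
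In case (b), condition \eqref{eq:barrier} can be tested on a countable dense set of points and is therefore Borel.
Moreover, for fixed $f$, the barriers contained in a compact subset of $X\setminus I$ form a compact subset of $\mathcal K(X)$.
In all three cases, ``$G^{[l]}$ contains a barrier'' is thus a Borel condition on $(f,G)$.
It follows that the size of a gap is a Borel function and that the oriented markers form a Borel set.

\item
By (4), the finite sets $D_l$ in the proof of Proposition~\ref{prop:marked} are Borel functions of $(f,A)$.
The finitely many frames can be listed in a Borel way, and the order defined by a frame is Borel.
Hence each $x_j$, each digit of each code, and finally $\tau$ are Borel functions.

\item
For maps of line type, $H(A')-H(A)$ is a sum of $2k$ differences $\nu(t)-\nu(s)$, with $s$ and $t$ in a common edge and depending on $(f,A,A')$ in a Borel way.
Up to sign, each difference is a sum of cardinalities of two finite sections of Borel sets, and is therefore Borel.\qedhere
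\end{enumerate}
\end{proof}

\end{document}
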